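\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\title{On Mixing Times of Friends-And-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

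\begin{document}

\maketitle

\begin{abstract}
The friends-and-strangers graph $\FS(X,Y)$ records how $n$ people with friendship graph $Y$ can rearrange themselves on a graph $X$ when only adjacent friends may trade places. Alon, Defant, and Kravitz proposed studying the random walk on $\FS(X,Y)$. We determine how fast it mixes for independent random graphs $X\sim G(n,p)$ and $Y\sim G(n,q)$. As soon as $pq$ exceeds the connectivity threshold $(\log n)/n$ by a diverging factor, the walk has relaxation time $(1+o(1))n/2$, and it has cutoff at time $\frac12 n\log n$ from any start that is fixed before the graphs are drawn. From the worst start, we prove the same cutoff for dense graphs, and a mixing time of order $n\log n$ whenever $pq\ge n^{-1+\Omega(1)}$. We also show that $\FS(X,Y)$ has diameter $O(n\log n)$ once $pq\geq C(\log n)/n$, which answers a question of Akella and Li. These results rest on a comparison theorem: after rescaling, the Laplacian of $\FS(X,Y)$ is within a factor $1\pm O(\sqrt{\log n/(npq)})$ of that of $\FS(K_n,K_n)$.
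\end{abstract}

\section{Introduction}

This article concerns a family of graphs due to Defant and Kravitz \cite{DK}.

\begin{definition}[\cite{DK}]
Let $X$ and $Y$ be simple graphs on the vertex set $[n]=\{1,\dots,n\}$. The \textbf{friends-and-strangers graph} $\FS(X,Y)$ has vertex set $\Sn$. Its edges join $\sigma$ to $\sigma\circ(a\ b)$ whenever
\begin{itemize}
\item $\{a,b\}\in E(X)$, and
\item $\{\sigma(a),\sigma(b)\}\in E(Y)$.
\end{itemize}
We call the vertices of $\FS(X,Y)$ \textbf{configurations}, and crossing an edge a \textbf{friendly swap}.
\end{definition}

\noindent One reads $\sigma(a)$ as the person standing on position $a$. The graph $X$ says which positions are next to each other, and $Y$ says which people are friends. If every available friendly swap is performed at the same constant rate, we obtain a continuous-time random walk on $\FS(X,Y)$. It is reversible with respect to the uniform distribution $\pi$ on $\Sn$.

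\begin{example}
The walk on $\FS(K_n,K_n)$ is the random transposition shuffle, and the walk on $\FS(X,K_n)$ is the interchange process on $X$. When $X$ is a grid and $Y$ is a star, the walk scrambles a sliding puzzle.
\end{example}

\noindent Alon, Defant, and Kravitz \cite[Section 7]{ADK} proposed the study of this walk in general. Once some people are strangers, two features of the interchange process are lost: the walk is no longer a random walk on a group, and the position of a single person is no longer a Markov chain. We treat the problem for the random model of \cite{ADK}, in which $X$ and $Y$ are independent Erd\H{o}s--R\'enyi graphs.

\subsection{Prior Work}

Most work on $\FS(X,Y)$ asks whether it is connected. Defant and Kravitz \cite{DK} answered this when $X$ is a cycle, and Jeong \cite{JeongStructural} proved that every $Y$ that works for the cycle works for all biconnected $X$. For $X,Y\sim G(n,p)$, the article \cite{ADK} located the connectivity threshold at $p=n^{-1/2+o(1)}$. For $X\sim G(n,p)$ and $Y\sim G(n,q)$, the threshold is now known to be $pq=\Theta((\log n)/n)$. The lower bound comes from graph packing (see \cite{BCGM,BJS,Milojevic}). The upper bound was proved recently by Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BCGM} and by Krishnan \cite{Krishnan}, in both cases by embedding auxiliary graphs on which the required swaps can be made.

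Less is known about distances and random walks. Jeong \cite{JeongDiameters} constructed graphs for which a component of $\FS(X,Y)$ has diameter and mixing time $e^{\Omega(n)}$. In the random model with $pq\ge100(\log n)/n$, Akella and Li \cite{AL} showed that two prescribed configurations are at distance $O(n^5)$ with high probability. They asked whether the diameter is polynomial as well.

For $X=Y=K_n$, Diaconis and Shahshahani \cite{DS} proved that the distance to uniformity drops abruptly from near $1$ to near $0$ after $\frac12n\log n$ swaps. This behavior is called \emph{cutoff}. On random graphs, one distinguishes between cutoff from a typical start and from the worst start; see \cite{BLPS}. We know of no earlier estimate of the relaxation or mixing time of $\FS(X,Y)$ when both graphs are random.

\subsection{Main Results}

Unless stated otherwise, $X\sim G(n,p)$ and $Y\sim G(n,q)$ are independent, where $p,q\in(0,1]$ may depend on $n$. Put
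\[
d=npq,\qquad D=\binom n2pq .
\]
In a given configuration, each person can take part in about $d$ friendly swaps, and the expected number of friendly swaps is $D$. We let the walk cross each edge of $\FS(X,Y)$ at rate $1/D$, so that it makes about one swap per unit of time.

Let $\TV(\sigma,t)$ be the total variation distance between $\pi$ and the law at time $t$ of the walk started at $\sigma$. This is a function of $X$ and $Y$. The \emph{mixing time} $t_{\rm mix}$ is the least $t$ with $\max_\sigma\TV(\sigma,t)\le1/4$, and the \emph{relaxation time} $t_{\rm rel}$ is the reciprocal of the spectral gap.

\subsubsection{Cutoff}

Our first result holds as soon as $pq$ exceeds the connectivity threshold by a diverging factor.

\begin{theorem}\label{thm:cutoff}
Suppose that $d/\log n\to\infty$. Fix $0<\delta<1/2$, and let $\sigma\in\Sn$ be chosen independently of $X$ and $Y$. Then, in probability,
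\[
\frac{t_{\rm rel}}{n}\to\frac12,\qquad
\TV\big(\sigma,(\tfrac12-\delta)n\log n\big)\to1,\qquad
\TV\big(\sigma,(\tfrac12+\delta)n\log n\big)\to0 .
\]
\end{theorem}

\noindent Thus the walk needs asymptotically as many swaps as the random transposition shuffle, although each person may have only slightly more than $\log n$ possible partners at any moment.

\subsubsection{Worst Starting Configurations and Diameter}

A start that depends on $X$ and $Y$ can be far from typical. For instance, it may leave some people with no available swap. The next two theorems cover all starts simultaneously.

\begin{theorem}\label{thm:worst}
There is an absolute constant $C$ such that if $d\ge C\log n$, then with high probability
\[
t_{\rm mix}\le\frac{64\,n\log^2n}{\log(d/\log n)}
\qquad\text{and}\qquad
\diam\FS(X,Y)\le\frac{32\,n\log n}{\sqrt{\log(d/\log n)}} .
\]
In particular, $t_{\rm mix}=\Theta(n\log n)$ with high probability if $d\ge n^c$ for a fixed $c>0$.
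\end{theorem}

\noindent This answers the question of Akella and Li, down to a constant multiple of the connectivity threshold. The diameter is always at least $n-1$, so the bound is sharp up to a logarithmic factor.

\begin{theorem}\label{thm:dense}
Suppose that $pq(1-q)=n^{-o(1)}$, as is the case for fixed $p,q\in(0,1)$. Then for every fixed $\delta>0$,
\[
\max_{\sigma\in\Sn}\TV\big(\sigma,(\tfrac12+\delta)n\log n\big)\to0
\]
in probability. Hence the walk has worst-case cutoff at time $\frac12n\log n$.
\end{theorem}

\noindent We do not prove worst-case cutoff for sparser graphs, and leave this as Conjecture \ref{conj}.

\subsubsection{Comparison with $\FS(K_n,K_n)$}

Let $\Delta_{X,Y}$ be the graph Laplacian of $\FS(X,Y)$, and abbreviate $\Delta_X=\Delta_{X,K_n}$ and $\Delta=\Delta_{K_n,K_n}$. We write $A\preceq B$ if $B-A$ is positive semidefinite. The congestion $\rho(X)$ below is given in Definition \ref{def:congestion}.

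\begin{theorem}\label{thm:compare}
Let $n\ge4$ and $0<\varepsilon\le1$, and let $Y\sim G(n,q)$.
\begin{enumerate}
\item Let $X$ be any connected graph on $[n]$, and suppose that $nq\ge4800\,\varepsilon^{-2}\rho(X)\log n$. With probability at least $1-n^{-2}$,
\[
(1-\varepsilon)q\Delta_X\preceq\Delta_{X,Y}\preceq(1+\varepsilon)q\Delta_X .
\]
In this case, the spectral gap of $\Delta_{X,Y}$ is within a factor $1\pm\varepsilon$ of $q$ times that of the Laplacian of $X$.
\item Let $X\sim G(n,p)$ be independent of $Y$, and suppose that $\varepsilon\ge150\sqrt{(\log n)/d}$. With probability at least $1-2n^{-2}$,
\[
(1-\varepsilon)pq\Delta\preceq\Delta_{X,Y}\preceq(1+\varepsilon)pq\Delta .
\]
\end{enumerate}
\end{theorem}

\noindent Our plan resembles Jeong's connectivity argument in \cite{JeongStructural}, which is related to the exchangeable pairs of \cite{ADK}. That argument starts from a reference graph for which the answer is known, and shows that the swaps lost in passing to $\FS(X,Y)$ can be recovered: one moves people into a convenient arrangement, makes an exchange there, and undoes the first step. We take $\FS(K_n,K_n)$ as the reference graph, and measure what the lost swaps contribute to the Laplacian. For an arbitrary $X$, a similar conjugation recovers them at a cost governed by $\rho(X)$. Cutoff does not allow the loss of even a constant factor, so for randomly deleted edges we replace explicit exchanges by an averaging argument.

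\section{Preliminaries}

\subsection{Notation}

Throughout, $n\geq 4$ and logarithms are natural.
\begin{itemize}
\item For $f:\Sn\to\mathbb R$, the mean of $f$ under $\pi$ is $\pi(f)$. We let $\cH$ be the space of all such functions, with inner product $\langle f,g\rangle=\pi(fg)$ and norm $\|\cdot\|$.
\item $\cH^\circ$ is the subspace of functions of mean zero, and $\tr^\circ$ is the trace on $\cH^\circ$. The operator and Hilbert--Schmidt norms of $M$ are $\|M\|$ and $\|M\|_{\HS}$.
\item The Laplacian is $\Delta_{X,Y}f(\sigma)=\sum_{\sigma'}(f(\sigma)-f(\sigma'))$, where $\sigma'$ runs over the neighbors of $\sigma$. Thus
\begin{equation}\label{eq:form}
\langle f,\Delta_{X,Y}g\rangle=\frac1{n!}\sum_{\{\sigma,\sigma'\}\in E(\FS(X,Y))}\big(f(\sigma)-f(\sigma')\big)\big(g(\sigma)-g(\sigma')\big).
\end{equation}
\item We put $L=\Delta_{X,Y}/D$ and $L_0=\Delta/\binom n2$. The transition operator of the walk is $P_t=e^{-tL}$. The conclusion of Theorem \ref{thm:compare}(2) reads
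\begin{equation}\label{eq:compare}
(1-\varepsilon)L_0\preceq L\preceq(1+\varepsilon)L_0 .
\end{equation}
\item For $f\ge0$, the entropy of $f$ is $\Ent(f)=\pi(f\log f)-\pi(f)\log\pi(f)$. We use the same notation for the uniform distribution on any finite set.
\end{itemize}

\subsection{Basic Properties}

We use two symmetries. First, $\sigma\mapsto\sigma^{-1}$ is an isomorphism from $\FS(X,Y)$ to $\FS(Y,X)$. Second, for $w\in\Sn$, the map $\sigma\mapsto w\circ\sigma$ is an isomorphism from $\FS(X,Y)$ to $\FS(X,w(Y))$. Since $w(Y)$ has the same law as $Y$, the law of $\TV(\sigma,t)$ does not depend on $\sigma$.

Put $g_\sigma=n!\,\one_{\{\sigma\}}-1\in\cH^\circ$. The walk from $\sigma$ has density $1+P_tg_\sigma$ with respect to $\pi$ at time $t$. The vectors $g_\sigma/\sqrt{n!}$ are the projections onto $\cH^\circ$ of an orthonormal basis of $\cH$. Therefore, for every operator $M$ on $\cH^\circ$,
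\begin{equation}\label{eq:HS}
2\,\TV(\sigma,t)\le\|P_tg_\sigma\|,\qquad \frac1{n!}\sum_{\sigma}\|Mg_\sigma\|^2=\|M\|_{\HS}^2 .
\end{equation}

The space $\cH$ is the orthogonal sum of its isotypic components, which are indexed by the partitions $\lambda$ of $n$. Let the \emph{level} $\cH_k$ be the sum of those with $\lambda_1=n-k$, so that $\cH_0$ consists of the constants and $\cH_k=0$ for $k\ge n$. Each level is invariant under left and right translations, and hence under $\Delta_X$ for every $X$.

\begin{proposition}[\cite{DS}, {\cite[Theorem 7]{EFP}}]\label{prop:levels}
The following hold.
\begin{enumerate}
\item On the component indexed by $\lambda$, the operator $\Delta$ is multiplication by $\binom n2-c(\lambda)$. Here $c(\lambda)$ is the sum of $j-i$ over the cells $(i,j)$ of the Young diagram of $\lambda$, with $i$ the row and $j$ the column.
\item The space $\cH_{\le k}=\cH_0\oplus\dots\oplus\cH_k$ is spanned by the indicators of the sets $\{\sigma:\sigma(a_1)=u_1,\dots,\sigma(a_j)=u_j\}$ with $j\le k$. For $k<n$ it suffices to take $j=k$, so $\dim\cH_{\le k}\le\binom nk^2k!\le n^{2k}/k!$.
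\end{enumerate}
\end{proposition}

\noindent The next lemma is a form of the estimate of Diaconis and Shahshahani. We include the short proof.

\begin{lemma}\label{lem:spectrum}
For $1\le k<n$, every eigenvalue of $\Delta$ on $\cH_k$ is at least $\max\{k(n-k+1),\,nk/2\}$. The spectral gap of $\Delta$ is $n$. For fixed $0<\delta\le1$,
\[
\tr^\circ\exp\big(-(1+\delta)(n\log n)L_0\big)\to0 .
\]
\end{lemma}

\begin{proof}
Let $\lambda_1=n-k$. The first row contributes $\binom{n-k}2$ to $c(\lambda)$, and the other rows contribute at most $\binom k2-k$. This gives the bound $k(n-k+1)$, with equality for $k=1$. In each row, the average of $j-i$ is at most $(n-k-1)/2$. This gives the bound $nk/2$, and it follows that the gap is $n$.

The eigenvalues of $L_0$ on $\cH_k$ are therefore at least $\frac{2k}n(1-\frac kn)$ and at least $\frac kn$. If $k\le\delta n/4$, then $\cH_k$ contributes at most $n^{2k}n^{-2k(1+\delta)(1-\delta/4)}\le n^{-\delta k}$ to the trace. If $k>\delta n/4$, then $\dim\cH_k\le(en^2/k)^k\le(4en/\delta)^k$, so $\cH_k$ contributes at most $(4e/\delta)^kn^{-\delta k}$. The sum of these bounds over $k\ge1$ tends to $0$.
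\end{proof}

\subsection{Matrix and Moment Inequalities}

We freely use that $A\preceq B$ implies the same inequality between the $i$th eigenvalues of $A$ and $B$, and hence $\tr e^A\le\tr e^B$. We also need the following results.

\begin{proposition}[{\cite[Theorem 1.1 and Lemma 3.4]{Tropp}}]\label{prop:tropp}
Let $Z_1,\dots,Z_r$ be independent random self-adjoint operators on a space of dimension $N$, each taking finitely many values.
\begin{enumerate}
\item If $0\preceq Z_i\preceq RI$ for all $i$ and $\sum_i\E Z_i=I$, then $\Prob\big(\|\sum_iZ_i-I\|\ge\eta\big)\le2Ne^{-\eta^2/(3R)}$ for $0<\eta<1$.
\item We always have $\E\tr\exp\big(\sum_iZ_i\big)\le\tr\exp\big(\sum_i\log\E e^{Z_i}\big)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[\cite{Bernstein}]\label{prop:bernstein}
Every complex square matrix $A$ satisfies $\|e^A\|_{\HS}^2\le\tr e^{A+A^*}$.
\end{proposition}

\begin{proposition}[{\cite[Theorem 10.21]{ODonnell}}]\label{prop:hyper}
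Let $Q$ be a real polynomial of degree at most $j$ in independent Bernoulli variables of mean $q\in(0,1)$, and put $q_*=\min\{q,1-q\}$. For every real $m>2$,
\[
(\E|Q|^m)^{1/m}\le(m/q_*)^{j/2}(\E|Q|^2)^{1/2}.
\]
\end{proposition}

\noindent The same bound holds when $Q$ takes values in a Euclidean space. Indeed, if $Q_i$ are its coordinates, then Minkowski's inequality gives $(\E\|Q\|^m)^{2/m}\le\sum_i(\E|Q_i|^m)^{2/m}$, and we apply the proposition to each $Q_i$.

\section{On Recovering the Missing Swaps}

This section proves Theorem \ref{thm:compare}. We pass from $\FS(K_n,K_n)$ to $\FS(X,K_n)$, and then to $\FS(X,Y)$.

\subsection{Missing Edges of $X$}

Here we count how often each available swap is used when the missing ones are recovered by conjugation. This bookkeeping is the comparison method of Diaconis and Saloff-Coste \cite{DSC}.

\begin{definition}\label{def:congestion}
Let $X$ be connected. For all $a<b$, choose a random path $\gamma_{ab}$ from $a$ to $b$ in $X$, with $|\gamma_{ab}|$ edges. The \textbf{congestion} $\rho(X)$ is the minimum, over the laws of these paths, of
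\[
\max_{\{x,y\}\in E(X)}\ \sum_{a<b}\E\big[\,|\gamma_{ab}|\cdot\one\{\{x,y\}\in\gamma_{ab}\}\big].
\]
\end{definition}

\begin{example}
Suppose that any two vertices of $X$ have at least $cn$ common neighbors, for a fixed $c>0$. Routing through a uniformly random common neighbor gives $\rho(X)\le4/c$. Theorem \ref{thm:compare}(1) then applies once $q$ is a large multiple of $(\log n)/n$. This order is necessary even for $Y$ to be connected.
\end{example}

\begin{proposition}\label{prop:paths}
Every connected graph $X$ satisfies $\Delta\preceq4\rho(X)\Delta_X$.
\end{proposition}

\begin{proof}
Fix $f\in\cH$. For $w\in\Sn$, let $N(w)$ be the norm of $\sigma\mapsto f(\sigma\circ w)-f(\sigma)$. Then $N(ww')\le N(w)+N(w')$, and $\langle f,\Delta_Xf\rangle=\frac12\sum_{\{x,y\}\in E(X)}N((x\ y))^2$.

Let $\gamma$ be a path $a=x_0,x_1,\dots,x_r=b$ in $X$, and put $w=(x_0\ x_1)\cdots(x_{r-2}\ x_{r-1})$. Then $(a\ b)=w\,(x_{r-1}\ x_r)\,w^{-1}$, and this product uses each edge of $\gamma$ at most twice. By Cauchy--Schwarz,
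\[
N((a\ b))^2\le4|\gamma|\sum_{\{x,y\}\in\gamma}N((x\ y))^2 .
\]
Now take $\gamma=\gamma_{ab}$, take expectations, and sum over $a<b$.
\end{proof}

\subsection{Missing Friendships}

Fix $X$. For distinct people $u,v$, let $\chi_{uv}(\sigma)$ be the indicator that $\{\sigma^{-1}(u),\sigma^{-1}(v)\}\in E(X)$, and define
\[
A_{uv}f(\sigma)=\chi_{uv}(\sigma)\big(f(\sigma)-f((u\ v)\circ\sigma)\big).
\]
If $Y_{uv}$ denotes the indicator that $\{u,v\}\in E(Y)$, then
\[
\Delta_X=\sum_{u<v}A_{uv},\qquad\Delta_{X,Y}=\sum_{u<v}Y_{uv}A_{uv}.
\]
Thus $\Delta_{X,Y}$ is a random sample of the terms of $\Delta_X$, as in spectral sparsification \cite{SS}. A direct use of Proposition \ref{prop:tropp}(1) fails, because the dimension is $n!$. Basu, Brakensiek, Kothari, and Putterman \cite{BBKP} overcome a similar difficulty for quantum Hamiltonians by working on invariant subspaces one at a time. Our operators $A_{uv}$ do not leave the levels invariant, but they change the level by at most two, and this suffices.

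\begin{lemma}\label{lem:band}
The operator $A_{uv}/2$ is an orthogonal projection that annihilates constants. Moreover, $A_{uv}\cH_k$ is orthogonal to $\cH_j$ whenever $|j-k|>2$.
\end{lemma}

\begin{proof}
Let $Sf(\sigma)=f((u\ v)\circ\sigma)$. Then $(I-S)/2$ and multiplication by $\chi_{uv}$ are orthogonal projections. They commute, because $S\chi_{uv}=\chi_{uv}$. Their product is $A_{uv}/2$, which proves the first claim.

The operator $S$ preserves $\cH_{\le k}$. The function $\chi_{uv}$ is a sum of indicators of sets $\{\sigma:\sigma(a)=u,\ \sigma(b)=v\}$. By Proposition \ref{prop:levels}(2), multiplication by $\chi_{uv}$ therefore maps $\cH_{\le k}$ into $\cH_{\le k+2}$. This proves the second claim for $j>k+2$, and the case $k>j+2$ follows by self-adjointness.
\end{proof}

\begin{lemma}\label{lem:sample}
Let $X$ be a fixed graph with $\Delta_X\succeq\beta\Delta$ for some $\beta>0$, and let $Y\sim G(n,q)$. If $0<\varepsilon\le1$ and $\beta qn\ge1200\,\varepsilon^{-2}\log n$, then with probability at least $1-n^{-2}$,
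\[
(1-\varepsilon)q\Delta_X\preceq\Delta_{X,Y}\preceq(1+\varepsilon)q\Delta_X .
\]
\end{lemma}

\begin{proof}
All of these operators are self-adjoint and annihilate constants, so we work on $\cH^\circ$. There $\Delta_X$ is invertible, and $K=(q\Delta_X)^{-1/2}$ preserves every level. Put
\[
M=\sum_{u<v}Y_{uv}KA_{uv}K-I .
\]
Then $\E M=0$, and the desired conclusion is that $\|M\|\le\varepsilon$.

For $j\ge1$, let $\mathcal U_j=\cH_{2j-1}\oplus\cH_{2j}$ and $\mathcal W_j=\mathcal U_j\oplus\mathcal U_{j+1}$. By Proposition \ref{prop:levels}(2), we have $\dim\mathcal W_j\le n^{4j+4}\le n^{8j}$. By Lemma \ref{lem:spectrum}, every eigenvalue of $q\Delta_X$ on $\mathcal W_j$ is at least $\beta qn(2j-1)/2\ge\beta qnj/2$. Hence every unit vector $f\in\mathcal W_j$ satisfies
\[
0\le\langle f,KA_{uv}Kf\rangle\le2\|Kf\|^2\le\frac4{\beta qnj}.
\]
Let $M_j$ be the compression of $M$ to $\mathcal W_j$, that is, its restriction to $\mathcal W_j$ followed by the orthogonal projection onto $\mathcal W_j$. We apply Proposition \ref{prop:tropp}(1) to the compressions of the operators $Y_{uv}KA_{uv}K$, and obtain
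\[
\Prob\big(\|M_j\|\ge\varepsilon/3\big)\le2n^{8j}\exp\Big(-\frac{\varepsilon^2\beta qnj}{108}\Big)\le2n^{-3j}.
\]
So with probability at least $1-n^{-2}$, we have $\|M_j\|\le\varepsilon/3$ for all $j$.

Assume this, and write $f\in\cH^\circ$ as $\sum_jf_j$ with $f_j\in\mathcal U_j$. By Lemma \ref{lem:band}, $\langle f_i,Mf_j\rangle=0$ when $|i-j|\ge2$. Consequently,
\[
|\langle f,Mf\rangle|\le\frac\varepsilon3\sum_j\big(\|f_j\|^2+2\|f_j\|\,\|f_{j+1}\|\big)\le\varepsilon\|f\|^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
For (1), combine Proposition \ref{prop:paths} with Lemma \ref{lem:sample} for $\beta=1/(4\rho(X))$. The statement about gaps follows from the theorem of Caputo, Liggett, and Richthammer \cite{CLR} that $\Delta_X$ and the Laplacian of $X$ have the same spectral gap.

For (2), note that $1200(\varepsilon/3)^{-2}\log n\le d/2\le np$. First apply Lemma \ref{lem:sample} to $\FS(K_n,X)$, with $\beta=1$ and accuracy $\varepsilon/3$. After the isomorphism $\sigma\mapsto\sigma^{-1}$, this shows that with probability at least $1-n^{-2}$,
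\begin{equation}\label{eq:X}
(1-\varepsilon/3)p\Delta\preceq\Delta_X\preceq(1+\varepsilon/3)p\Delta .
\end{equation}
Fix such an $X$, and apply the lemma to $\FS(X,Y)$, with $\beta=p/2$ and accuracy $\varepsilon/3$. The claim follows, because $(1-\varepsilon/3)^2\ge1-\varepsilon$ and $(1+\varepsilon/3)^2\le1+\varepsilon$.
\end{proof}

\noindent For the rest of the article, we set $\varepsilon=150\sqrt{(\log n)/d}$.

\section{Cutoff on $\FS(X,Y)$}

In this section, $d/\log n\to\infty$ and $0<\delta<1/2$ is fixed. Then $\varepsilon\to0$, and \eqref{eq:compare} holds with high probability. By Lemma \ref{lem:spectrum}, the gap of $L_0$ is $2/(n-1)$, so $t_{\rm rel}/n\to1/2$ in probability. Since the law of $\TV(\sigma,t)$ does not depend on $\sigma$, the rest of Theorem \ref{thm:cutoff} follows from the next two propositions.

\subsection{Upper Bound}

\begin{proposition}
If $t=(\frac12+\delta)n\log n$, then $\E\big[\frac1{n!}\sum_\sigma\TV(\sigma,t)\big]\to0$.
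\end{proposition}

\begin{proof}
Suppose that \eqref{eq:compare} holds. By \eqref{eq:HS},
\[
\frac4{n!}\sum_\sigma\TV(\sigma,t)^2\le\tr^\circ e^{-2tL}\le\tr^\circ e^{-2t(1-\varepsilon)L_0}.
\]
For large $n$ we have $2t(1-\varepsilon)\ge(1+\delta)n\log n$, so the right side tends to $0$ by Lemma \ref{lem:spectrum}. The claim follows from Cauchy--Schwarz, together with the bound $\TV\le1$ when \eqref{eq:compare} fails.
\end{proof}

\subsection{Lower Bound}

As for random transpositions, the obstruction to mixing is that many people have not yet moved.

\begin{proposition}\label{prop:lower}
If $t=(\frac12-\delta)n\log n$, then $\E\big[\frac1{n!}\sum_\sigma\TV(\sigma,t)\big]\to1$.
\end{proposition}

\begin{proof}
Let $\mathcal C$ be the set of configurations in which some person can take part in more than $(1+\delta)(n-1)pq$ friendly swaps. For a fixed configuration and person, this number of swaps is binomial with parameters $n-1$ and $pq$. The Chernoff bound gives
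\[
\E\,\pi(\mathcal C)\le n\exp\big(-\delta^2(n-1)pq/3\big)=n^{-\omega(1)}.
\]
Start the walk $(\sigma_s)_{s\geq 0}$ from a uniformly random $\sigma_0$, so that it is stationary given $X$ and $Y$. Its jump rate is at most $1/(pq)\le n$. By reversibility, the expected number of jumps into $\mathcal C$ by time $t$ is at most $tn\,\E\pi(\mathcal C)$. Hence the walk visits $\mathcal C$ during $[0,t]$ with probability $o(1)$.

Let $U_s$ be the number of people who have not moved by time $s$. Let $T$ be the first time at which $\sigma_s\in\mathcal C$ or $U_s\le\log n$. Outside $\mathcal C$, each person moves at rate at most $2(1+\delta)/n$. So if $r_j$ is the rate at which $U_s$ drops by $j\in\{1,2\}$, then $r_1+2r_2\le2(1+\delta)U_s/n$ before time $T$. For large $n$, the drift of $1/U_s$ before time $T$ is thus at most
\[
\frac{r_1+2r_2}{U_s(U_s-2)}\le\frac{2(1+2\delta)}n\cdot\frac1{U_s}.
\]
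By Gr\"onwall's inequality, $\E[1/U_{t\wedge T}]\le n^{-1}e^{2(1+2\delta)t/n}=n^{-4\delta^2}$. Markov's inequality now gives $\Prob(U_{t\wedge T}\le\log n)\le n^{-4\delta^2}\log n$, and so $\Prob(T\le t)\to0$.

Therefore, with probability $1-o(1)$, the configuration $\sigma_t$ agrees with $\sigma_0$ on more than $\log n$ positions. A uniformly random configuration agrees with a given one on exactly one position in expectation. Under $\pi$, the same event thus has probability at most $1/\log n$.
\end{proof}

\section{Worst Starting Configurations}

The trace only controls an average over starts. To handle every start, we show that entropy decays at a fast exponential rate. Its rate of decrease is $\langle f,L\log f\rangle$. This is not a quadratic form, so \eqref{eq:compare} does not apply to it directly. We shall see that \eqref{eq:compare} does control the part that comes from ratios $f(\sigma)/f(\sigma')$ up to about $\varepsilon^{-2}$. Tikhomirov and Youssef \cite{TY} also limit such ratios in order to compare entropy inequalities; they do so by regularizing $f$ and then using paths.

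\subsection{A Truncated Entropy Inequality}

For $a,b,\mu>0$ and a positive function $f\in\cH$, define
\[
\Psi_\mu(a,b)=|a-b|\min\{|\log(a/b)|,\mu\},\qquad
\cD_\mu(f)=\frac1{2\binom n2n!}\sum_{\sigma,\tau}\Psi_\mu\big(f(\sigma),f(\sigma\circ\tau)\big),
\]
where $\tau$ runs over all transpositions. Without the truncation at $\mu$, the quantity $\cD_\mu(f)$ would equal $\langle f,L_0\log f\rangle$. The function $\Psi_\mu$ is not convex, but it has the following substitute for convexity.

\begin{lemma}\label{lem:convex}
If $a,b$ are positive random variables on a finite probability space, then $\Psi_\mu(\E a,\E b)\le\E\Psi_{\mu+1}(a,b)$.
\end{lemma}

\begin{proof}
The function
\[
\Phi(a,b)=\max_{|x|\le\mu}\big[(a-b)x+a(1-e^{-x})+b(1-e^x)\big]
\]
is symmetric, and it is convex as a maximum of linear functions. By Jensen's inequality, it suffices to show that $\Psi_\mu\le\Phi\le\Psi_{\mu+1}$.

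Let $a\ge b$. The bracket has derivative $(a-be^x)(1+e^{-x})$ in $x$. Its maximum over all real $x$ is thus attained at $x=\log(a/b)$, and equals $(a-b)\log(a/b)$. This settles the case $\log(a/b)\le\mu$. Otherwise,
\[
\Phi(a,b)=(a-b)\mu+(1-e^{-\mu})(a-be^\mu).
\]
This lies between $(a-b)\mu$ and $(a-b)(\mu+1)$, and it is at most $(a-b)\log(a/b)$.
\end{proof}

\noindent The next proof adds a truncation to the martingale argument for random transpositions \cite{BT,GQ,LY}.

\begin{proposition}\label{prop:truncated}
Every positive $f\in\cH$ satisfies $\Ent(f)\le2n\,\cD_{2\log n}(f)$.
\end{proposition}

\begin{proof}
We first show that a positive function $\varphi$ on a set of $r\le n$ elements satisfies
\begin{equation}\label{eq:onestep}
\Ent(\varphi)\le\frac1{r^2}\sum_{u\ne v}\Psi_{\log(n+1)}(\varphi_u,\varphi_v),
\end{equation}
where the sum is over ordered pairs. By homogeneity, we may assume that $\varphi$ has mean $1$. Put $G=\log\frac{1+\varphi}2$. By concavity of the logarithm, $G\ge\frac12\log\varphi$ and $G$ has nonpositive mean. Hence
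\[
\Ent(\varphi)\le2\operatorname{Cov}(\varphi,G)=\frac1{r^2}\sum_{u\ne v}(\varphi_u-\varphi_v)(G_u-G_v).
\]
We have $|G_u-G_v|\le|\log(\varphi_u/\varphi_v)|$. Since $0<\varphi\le n$, we also have $|G_u-G_v|\le\log(n+1)$. This proves \eqref{eq:onestep}.

Now order the positions as $a_1,\dots,a_n$, and reveal the values $\sigma(a_1),\sigma(a_2),\dots$ of a uniformly random $\sigma$ one at a time. Suppose that the first $i-1$ values are known, so that $r=n-i+1$ people remain. For a remaining person $u$, let $\varphi^{(i)}_u$ be the conditional mean of $f$ given, in addition, that $\sigma(a_i)=u$. By telescoping,
\[
\Ent(f)=\sum_{i=1}^n\E_\sigma\Ent(\varphi^{(i)}).
\]
For two remaining people $u,v$, the map $\sigma\mapsto(u\ v)\circ\sigma$ carries the conditional law given $\sigma(a_i)=u$ to the conditional law given $\sigma(a_i)=v$. Also $\log(n+1)+1\le2\log n$. So by Lemma \ref{lem:convex}, the $(u,v)$ term of \eqref{eq:onestep} for $\varphi^{(i)}$ is at most the conditional mean of $\Psi_{2\log n}(f(\sigma),f((u\ v)\circ\sigma))$ given $\sigma(a_i)=u$. As $v$ varies, $(u\ v)\circ\sigma$ runs over the configurations $\sigma\circ(a_i\ a_j)$ with $j>i$. Therefore
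\[
\Ent(f)\le\sum_{i=1}^n\frac1{n-i+1}\sum_{j>i}\E_\sigma\Psi_{2\log n}\big(f(\sigma),f(\sigma\circ(a_i\ a_j))\big).
\]
When we average over all orderings of the positions, each expectation becomes $2\cD_{2\log n}(f)$. The total weight of these expectations is at most $n$.
\end{proof}

\subsection{Entropy Decay and Diameter}

We transfer Proposition \ref{prop:truncated} to $L$ by cutting $f$ into slices, a device familiar from the study of Sobolev inequalities \cite{BCLS}.

\begin{proposition}\label{prop:transfer}
Suppose that \eqref{eq:compare} holds, and let $\mu$ be a positive integer with $34\,\varepsilon e^{\mu/2}\le1$. Then $\langle f,L\log f\rangle\ge\frac12\cD_\mu(f)$ for every positive $f\in\cH$.
\end{proposition}

\begin{proof}
By \eqref{eq:compare}, the operator $L_0^{-1/2}(L-L_0)L_0^{-1/2}$ on $\cH^\circ$ has norm at most $\varepsilon$. Hence, for all $g,h\in\cH$,
\begin{equation}\label{eq:bilinear}
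|\langle g,(L-L_0)h\rangle|\le\varepsilon\langle g,L_0g\rangle^{1/2}\langle h,L_0h\rangle^{1/2}.
\end{equation}
For $i\in\mathbb Z$, put $f_i=\min\{\max\{f,e^i\},e^{i+1}\}$. Only finitely many $f_i$ are nonconstant. Between any two configurations, the increment of $f$ is the sum of the increments of the $f_i$, and these all have the same sign. The same holds for $\log f$ and the $\log f_i$, and for $\sqrt f$ and the $\sqrt{f_i}$. By \eqref{eq:form}, it follows that $\langle f,L\log f\rangle$ is the sum of the nonnegative terms $\langle f_i,L\log f_j\rangle$. Keeping only those with $|i-j|\le\mu$ gives
\begin{equation}\label{eq:split}
\langle f,L\log f\rangle\ge\sum_{|i-j|\le\mu}\langle f_i,L_0\log f_j\rangle-\sum_{|i-j|\le\mu}|\langle f_i,(L-L_0)\log f_j\rangle| .
\end{equation}

Consider the first sum, and two configurations at which $f$ takes the values $a>b$. The products of the increments of $f_i$ and $\log f_j$, summed over $|i-j|\le\mu$, give
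\[
\int_b^a\!\!\int_b^a\one\big\{|\lfloor\log x\rfloor-\lfloor\log y\rfloor|\le\mu\big\}\,\frac{dy}y\,dx .
\]
Since $\mu$ is an integer, the indicator is $1$ whenever $|\log x-\log y|\le\mu$. So for each $x\in[b,a]$, the inner integral is at least $\min\{\log(a/b),\mu\}$. The double integral is thus at least $\Psi_\mu(a,b)$, and the first sum in \eqref{eq:split} is at least $\cD_\mu(f)$.

For the second sum, put $w_i=\langle\sqrt{f_i},L_0\sqrt{f_i}\rangle$. Since $f_i$ takes values in $[e^i,e^{i+1}]$, the mean value theorem gives
\[
\langle f_i,L_0f_i\rangle\le4e^{i+1}w_i,\qquad\langle\log f_j,L_0\log f_j\rangle\le4e^{-j}w_j .
\]
By \eqref{eq:bilinear} and Cauchy--Schwarz, the second sum is at most
\[
4\varepsilon\sum_{k=-\mu}^{\mu}e^{(k+1)/2}\sum_j\sqrt{w_{j+k}w_j}\le17\,\varepsilon e^{\mu/2}\sum_jw_j .
\]
Finally, $\sum_jw_j\le\langle\sqrt f,L_0\sqrt f\rangle\le\cD_\mu(f)$, where the last step uses $(\sqrt a-\sqrt b)^2\le\Psi_1(a,b)$. The second sum is therefore at most $\frac12\cD_\mu(f)$.
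\end{proof}

\begin{corollary}\label{cor:entropy}
Suppose that $d\ge5100^4\log n$ and that \eqref{eq:compare} holds. Put
\[
\alpha=\frac{\log(d/\log n)}{32\,n\log n}.
\]
Then $\alpha\Ent(f)\le\langle f,L\log f\rangle$ for every positive $f\in\cH$. Consequently, for every $\sigma$, the density $h_t=1+P_tg_\sigma$ satisfies $\Ent(h_t)\le e^{-\alpha t}n\log n$.
\end{corollary}

\begin{proof}
Let $\ell=\log(d/\log n)$ and $\mu=\lfloor\ell/2\rfloor$. Then $34\,\varepsilon e^{\mu/2}\le5100e^{-\ell/4}\le1$ and $\ell/4\le\mu\le2\log n$. By Propositions \ref{prop:truncated} and \ref{prop:transfer},
\[
\Ent(f)\le2n\,\cD_{2\log n}(f)\le2n\cdot\frac{2\log n}\mu\,\cD_\mu(f)\le\frac{32\,n\log n}\ell\,\langle f,L\log f\rangle .
\]
Since $\varepsilon<1$, the graph $\FS(X,Y)$ is connected, so $h_t$ is positive for $t>0$. The last claim follows from $\frac{\mathrm d}{\mathrm dt}\Ent(h_t)=-\langle h_t,L\log h_t\rangle$ and $\Ent(h_0)=\log n!$.
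\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
Take $C=5100^4$, and assume \eqref{eq:compare}, which holds with high probability. At time $t=2(\log n)/\alpha$, Pinsker's inequality and Corollary \ref{cor:entropy} give $2\,\TV(\sigma,t)^2\le\Ent(h_t)\le(\log n)/n$ for all $\sigma$. This proves the bound on $t_{\rm mix}$. For $d\ge n^c$, the matching lower bound is Proposition \ref{prop:lower}.

For the diameter we use Herbst's argument. Applying \eqref{eq:compare} to the indicator of one configuration shows that all degrees in $\FS(X,Y)$ are at most $2D$. Let $F\in\cH$ change by at most $1$ along each edge, and put $f=e^{\theta F}$ with $\theta>0$. Along an edge $\{\sigma,\sigma'\}$,
\[
\big(f(\sigma)-f(\sigma')\big)\big(\log f(\sigma)-\log f(\sigma')\big)\le\theta^2\big(f(\sigma)+f(\sigma')\big).
\]
Hence $\alpha\Ent(f)\le\langle f,L\log f\rangle\le2\theta^2\pi(f)$. In terms of $\Lambda(\theta)=\theta^{-1}\log\pi(e^{\theta F})$, this says that $\Lambda'(\theta)\le2/\alpha$. Since $\Lambda(\theta)\to\pi(F)$ as $\theta\to0$, we get
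\[
\max F-\frac{\log n!}\theta\le\Lambda(\theta)\le\pi(F)+\frac{2\theta}\alpha .
\]
Optimizing $\theta$ gives $\max F-\pi(F)\le\sqrt{8(\log n!)/\alpha}$. The same holds for $-F$, so
\[
\max F-\min F\le2\sqrt{\frac{8n\log n}\alpha}=\frac{32\,n\log n}{\sqrt{\log(d/\log n)}} .
\]
It remains to take $F$ to be the distance from an arbitrary configuration.
\end{proof}

\subsection{Dense Graphs}

Now suppose that $pq(1-q)=n^{-o(1)}$, so that $d=n^{1-o(1)}$. We show that the set of starts from which the walk mixes late is extremely small. Corollary \ref{cor:entropy} then implies that the walk is unlikely to be in this set after a short initial period.

\begin{proposition}\label{prop:bad}
Fix $0<\delta<1/2$, and let $t=(\frac12+\delta)n\log n$. There are deterministic sequences $\zeta\to0$ and $m=n^{1-o(1)}$ such that, with high probability, the set $\mathcal B=\{\sigma:\|P_tg_\sigma\|>6\zeta\}$ satisfies $\pi(\mathcal B)\le e^{-m}$.
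\end{proposition}

\begin{proof}
Put $q_*=\min\{q,1-q\}$ and
\[
\zeta=\Big(\tr^\circ\exp\big(-(1+\delta)(n\log n)L_0\big)\Big)^{1/2},\qquad R=\frac{\sqrt d}{\log n},\qquad m=\frac{q_*R^2}4 .
\]
Then $\zeta\to0$ by Lemma \ref{lem:spectrum}, and $m=n^{1-o(1)}$. Fix a graph $X$ satisfying \eqref{eq:X}. All expectations below are over $Y$, and $n$ is large.

Let $\xi_{uv}=Y_{uv}-q$. For $z\in\mathbb C$, define the following operator and vector on the complexification of $\cH^\circ$:
\[
L(z)=\frac1D\sum_{u<v}(q+z\xi_{uv})A_{uv},\qquad F_\sigma(z)=e^{-tL(z)}g_\sigma .
\]
Thus $F_\sigma(1)=P_tg_\sigma$. We bound the second moment of $F_\sigma(z)$ on the disc $|z|\le R$, and deduce a bound on the $m$th moment at $z=1$.

\paragraph{Step 1: $\E\|F_\sigma(z)\|^2\le\zeta^2$ whenever $|z|\le R$.}
Relabeling the people by $w\in\Sn$ is a unitary map that sends $g_\sigma$ to $g_{w\circ\sigma}$ and conjugates $A_{uv}$ to $A_{w(u)w(v)}$. The $\xi_{uv}$ are independent and identically distributed, so $\E\|F_\sigma(z)\|^2$ does not depend on $\sigma$. Put $x=\operatorname{Re}z$. By \eqref{eq:HS} and Proposition \ref{prop:bernstein},
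\[
\E\|F_\sigma(z)\|^2=\E\|e^{-tL(z)}\|_{\HS}^2\le\E\tr^\circ e^{-2tL(x)} .
\]
Let $\theta=4t/D$, so that $\theta\le16(\log n)/d$. Then $\theta R\le1$ and $\theta R^2\to0$. We have $-2tL(x)=\sum_{u<v}Z_{uv}$, where $Z_{uv}=-\theta(q+x\xi_{uv})A_{uv}/2$. Since $A_{uv}/2$ is a projection, and $e^y\le1+y+y^2$ for $|y|\le1$,
\[
\log\E e^{Z_{uv}}=\Big(\log\E e^{-\theta(q+x\xi_{uv})}\Big)\frac{A_{uv}}2\preceq-\theta q(1-\theta R^2)\frac{A_{uv}}2 .
\]
Summing over $u<v$ and using \eqref{eq:X}, we obtain
\[
\sum_{u<v}\log\E e^{Z_{uv}}\preceq-2t(1-\theta R^2)\frac{q\Delta_X}D\preceq-2t(1-\theta R^2)(1-\varepsilon)L_0\preceq-(1+\delta)(n\log n)L_0 .
\]
The claim now follows from Proposition \ref{prop:tropp}(2).

\paragraph{Step 2: $(\E\|F_\sigma(1)\|^m)^{1/m}\le2\zeta$.}
Expand $F_\sigma(z)=\sum_{j\ge0}z^jQ_j$. The vector $F_\sigma(z)$ is an entire function of the variables $z\xi_{uv}$. Hence $Q_j$ is a homogeneous polynomial of degree $j$ in the $\xi_{uv}$, with coefficients in $\cH^\circ$. By Parseval's identity on the circle $|z|=R$ and Step 1,
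\[
\sum_{j\geq 0}R^{2j}\,\E\|Q_j\|^2\le\zeta^2 .
\]
By the vector-valued form of Proposition \ref{prop:hyper},
\[
(\E\|Q_j\|^m)^{1/m}\le(m/q_*)^{j/2}\,\zeta R^{-j}=2^{-j}\zeta .
\]
Summing over $j$ proves the claim.

\medskip

\noindent By Step 2 and Markov's inequality, $\Prob(\sigma\in\mathcal B)\le3^{-m}$ for every $\sigma$. So $\E\,\pi(\mathcal B)\le3^{-m}$, and $\pi(\mathcal B)>e^{-m}$ has probability at most $(e/3)^m\to0$. Since \eqref{eq:X} holds with high probability, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Fix $0<\delta<1/2$, and let $t,\zeta,m,\mathcal B$ be as in Proposition \ref{prop:bad}. With high probability, both \eqref{eq:compare} and $\pi(\mathcal B)\le e^{-m}$ hold. Assume that they do. Since $d=n^{1-o(1)}$, the constant in Corollary \ref{cor:entropy} satisfies $\alpha\ge1/(40n)$ for large $n$.

Let $\sigma$ be any configuration. Let $\nu$ be the law of the walk from $\sigma$ at time $s=\delta n\log n$, and let $h_s$ be its density. Then $\Ent(h_s)\le n^{1-\delta/40}\log n=o(m)$. The variational formula for entropy gives
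\[
m\,\nu(\mathcal B)\le\Ent(h_s)+\log\pi\big(e^{m\one_{\mathcal B}}\big)\le\Ent(h_s)+\log2 .
\]
Hence $\nu(\mathcal B)\to0$, uniformly in $\sigma$. By the Markov property and \eqref{eq:HS},
\[
\TV\big(\sigma,(\tfrac12+2\delta)n\log n\big)=\TV(\sigma,s+t)\le\nu(\mathcal B)+3\zeta\to0,
\]
again uniformly in $\sigma$. Since $\delta$ can be taken arbitrarily small and $\TV$ is nonincreasing in time, this proves the upper bound. Proposition \ref{prop:lower} supplies the lower bound needed for cutoff.
\end{proof}

\noindent This argument needs the moment $m$ to be $n^{1-o(1)}$, which is why it is limited to dense graphs. We expect that the worst start is asymptotically no slower than a typical one throughout the range of Theorem \ref{thm:cutoff}.

\begin{conjecture}\label{conj}
The conclusion of Theorem \ref{thm:dense} holds whenever $npq/\log n\to\infty$.
\end{conjecture}

\end{document}
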